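\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\dR}{\mathbb R}
\newcommand{\dB}{\mathbb B}
\newcommand{\bfa}{{\bf a}}
\newcommand{\bfe}{{\bf e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}~~}

\title{Zernike polynomials under affine maps:\\ expansion coefficients, product formulas\\ and condition numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}\\
Janssen expressed the expansion coefficients of scaled-and-shifted Zernike circle polynomials as a difference of two products of Jacobi polynomials. We extend this result to every dimension and every weight $(1-|x|^2)^\alpha$, and determine how far it can go. We give (a)~the coefficients for an arbitrary affine map, in closed form for shifted elliptical pupils, (b)~a product formula for scaled-and-shifted ball polynomials, with at most $d/2+1$ products in even dimension $d$, (c)~a proof that no change of variables gives a bounded number of products in odd dimensions or for ellipses, (d)~the exact asymptotics, constant included, of the condition number of the Zernike polynomials of degree $\leq N$ on an arbitrary ellipsoid when $\alpha\geq0$.

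\section{Introduction}\label{sec1}

The Zernike circle polynomials are given, for $n-|m|$ even and non-negative, by
\[
Z_n^m(z)=|z|^{|m|}\,P^{(0,|m|)}_{(n-|m|)/2}(2|z|^2-1)\,e^{im\arg z},
\]
with $P_k^{(\alpha,\beta)}$ the Jacobi polynomial. They are the standard basis for aberrations on a circular pupil, and a change of pupil calls for their re-expansion. Janssen \cite[Theorem~2.1]{J10} showed that
\begin{equation}\label{janssen}
Z_n^m(a+bz)=\sum_{n',m'}\bigl(T_{nn'}^{mm'}-T_{n,n'+2}^{mm'}\bigr)\,Z_{n'}^{m'}(z),
\end{equation}
where each $T$ is, up to an explicit monomial in $a$ and $b$, a product of two Jacobi polynomials. He also raised the problem of using these coefficients to assess the condition of the circle polynomials on an arbitrary disk.

Pure scaling had been treated by Janssen and Dirksen \cite{JD}. Janssen later gave scaling results for weighted circle functions \cite{J11} and in three dimensions \cite{J15}. For shifted circular pupils, Tatulli \cite{Ta} obtained the coefficients as Bessel integrals. For elliptical pupils, Lundstr\"om and Unsbo \cite{LU} gave a matrix algorithm. We have not found an analogue of Eq.~(\ref{janssen}) for other weights or dimensions. As to conditioning, in one variable the subject goes back to Szeg\H{o} \cite{Sz} and to Widom and Wilf \cite{WW}. In several variables, exponential bounds come from Remez inequalities, see Adcock and Huybrechs \cite[Sec.~4]{AH}; we know of no earlier asymptotic equality.

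Our setting is as follows. Let $d\geq2$, $\alpha>-1$, $\lambda=\alpha+d/2$, and let
\[
d\mu_\alpha=c_\alpha(1-|x|^2)^\alpha\,dx,\qquad c_\alpha=\frac{\Gamma(\lambda+1)}{\pi^{d/2}\,\Gamma(\alpha+1)},
\]
a probability measure on the unit ball $\dB$ of $\dR^d$. Let $\sigma$ be normalized measure on the unit sphere. The letter $Y$ runs through a basis of homogeneous harmonic polynomials that is orthonormal in $L^2(\sigma)$, and $l$ is the degree of $Y$. The Zernike polynomials
\[
Z^\alpha_{n,Y}(x)=P^{(\alpha,\,l+d/2-1)}_{(n-l)/2}(2|x|^2-1)\,Y(x),\qquad n=l,l+2,\dots,
\]
form an orthogonal basis of $L^2(\mu_\alpha)$, see \cite[Sec.~5.2]{DX}. For $d=2$ we take $Y=z^m$ ($m\geq0$) or $Y=\bar z^{|m|}$ ($m<0$) and label $Y$ by $m$. Given an affine map $\Phi(y)=\bfa+My$ and a second parameter $\alpha'>-1$, we study the coefficients in
\begin{equation}\label{defK}
Z^\alpha_{n,Y}(\bfa+My)=\sum_{n',Y'}K_{nn'}^{YY'}\,Z^{\alpha'}_{n',Y'}(y).
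\end{equation}

In Section~\ref{sec2} we compute $K$ for every $\Phi$ by an elementary argument with ridge polynomials. In Section~\ref{sec3} we take $M=bI$ and obtain a product formula that contains Eq.~(\ref{janssen}). Its length is governed by the number $d/2+\alpha'-\alpha$, which equals 1 in Janssen's case.

One would like a formula with a bounded number of products also for the three-dimensional ball and for ellipses. In Section~\ref{sec4} we show that there is none, in any system of coordinates, and that the length of the formula of Section~\ref{sec3} is optimal.

In Section~\ref{sec5} we solve the conditioning problem asymptotically, for every ellipsoid. In the classical case of a disk of radius $b<1$ with centre at distance $a$ from the origin, $0<a\leq1-b$, the circle polynomials of degree $\leq N$ have condition number
\begin{equation}\label{disk}
{\rm cond}_N\sim\Bigl(\frac{\sqrt{1+a}-\sqrt a}{4\pi(1-\rho^{-2})}\Bigr)^{1/2}\,\frac{\rho^{N+1}}{\sqrt N},\qquad
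\rho=\frac{1+a+\sqrt{(1+a)^2-b^2}}{b}.
\end{equation}
Section~\ref{sec6} contains examples, and two asymptotic lemmas are proved in the appendices.

Throughout, $(x)_k$ is Pochhammer's symbol and $C_n^\lambda$ is the Gegenbauer polynomial. We put $\lambda'=\alpha'+d/2$, $l'=\deg Y'$ and
\[
\gamma=\frac{(d/2)_{(n+l)/2}}{(\lambda)_{(n+l)/2}},\qquad \gamma'=\frac{(d/2)_{(n'+l')/2}}{(\lambda')_{(n'+l')/2}}.
\]
Both numbers equal 1 when $\alpha=\alpha'=0$. Unless stated otherwise, integer summation indices are non-negative.

\section{Affinely transformed Zernike polynomials}\label{sec2}

The coefficients are built from the numbers
\[
g_{ih}=\frac{(-1)^i\,(n'+\lambda')\,(\lambda)_{n-i}}{i!\,h!\,(\lambda')_{n'+h+1}}.
\]

\hd{Theorem 2.1.}For every $\bfa\in\dR^d$ and every real $d\times d$ matrix $M$,
\begin{equation}\label{general}
K_{nn'}^{YY'}=\frac\gamma{\gamma'}\sum_{2i+2h+r=n-n'}\frac{g_{ih}}{r!}\int(2\bfa\cdot\xi)^r\,|M^T\xi|^{n'-l'+2h}\,\overline{Y'(M^T\xi)}\,Y(\xi)\,d\sigma(\xi).
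\end{equation}
For $d=2$ write $\Phi(z)=a+bz+c\bar z$ with complex $a,b,c$, and let $p=\frac12(n-m)$, $q=\frac12(n+m)$, with $p',q'$ defined likewise. Then
\begin{equation}\label{plane}
K_{nn'}^{mm'}=\frac\gamma{\gamma'}\sum g_{ih}\,(p'+h)!\,(q'+h)!\;
\frac{a^{u_1}b^{u_2}c^{u_3}\,\bar a^{v_1}\bar b^{v_2}\bar c^{v_3}}{u_1!\,u_2!\,u_3!\,v_1!\,v_2!\,v_3!},
\end{equation}
the sum being over all $i,h,u_1,\dots,v_3$ with
\begin{gather*}
u_1+u_2+u_3=q-i,\qquad v_1+v_2+v_3=p-i,\\
u_2+v_3=q'+h,\qquad u_3+v_2=p'+h.
\end{gather*}

\hd{Proof.}We use three classical expansions, see \cite[Secs.~18.5, 18.18]{NIST} and \cite{DX}:
\begin{gather}
C_n^\lambda(t)=\sum_i\frac{(-1)^i(\lambda)_{n-i}}{i!}\,\frac{(2t)^{n-2i}}{(n-2i)!},\qquad
\frac{(2t)^k}{k!}=\sum_{n'+2h=k}\frac{(n'+\lambda')\,C_{n'}^{\lambda'}(t)}{h!\,(\lambda')_{n'+h+1}},\label{geg}\\
\frac{(2x\cdot\xi)^r}{r!}=\sum_{L+2k=r}\frac{|x|^{2k}}{k!\,(d/2)_{L+k}}\sum_{\deg Y=L}Y(x)\,\overline{Y(\xi)},\qquad|\xi|=1.\label{mono}
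\end{gather}
We also need the known identity (see \cite{Xu00}, and \cite{J11,J15} for $d=2,3$)
\begin{equation}\label{ridge}
C_n^\lambda(x\cdot\xi)=\sum_{Y:\ n-l\,\in\,\{0,2,\dots\}}\gamma^{-1}\,Z^\alpha_{n,Y}(x)\,\overline{Y(\xi)},\qquad|\xi|=1.
\end{equation}
To verify it, note that integrating $\mu_\alpha$ over the directions perpendicular to $\xi$ leaves the weight $(1-t^2)^{\lambda-1/2}$. Hence both sides are $\mu_\alpha$-orthogonal to all polynomials of degree $<n$. Their parts of degree $n$ agree by Eq.~(\ref{mono}), because that of $Z^\alpha_{n,Y}$ is $(\lambda)_n|x|^{2k}Y(x)/(k!\,(\lambda)_{l+k})$ with $n=l+2k$.

The binomial theorem and Eq.~(\ref{geg}) give
\[
C_n^\lambda(s+tw)=\sum_{n'}C_{n'}^{\lambda'}(w)\sum_{2i+2h+r=n-n'}g_{ih}\,\frac{(2s)^r}{r!}\,t^{n'+2h}.
\]
For invertible $M$ we take $s=\bfa\cdot\xi$, $t=|M^T\xi|$ and $w=y\cdot M^T\xi/t$, so that $s+tw=\Phi(y)\cdot\xi$. We expand $C_{n'}^{\lambda'}(w)$ by Eq.~(\ref{ridge}) with $\alpha'$ in place of $\alpha$, multiply by $\gamma Y(\xi)$ and integrate over $\xi$. By Eq.~(\ref{ridge}) the left-hand side becomes $Z^\alpha_{n,Y}(\Phi(y))$, and Eq.~(\ref{general}) follows. It extends to singular $M$ by continuity.

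For $d=2$ we regard $\xi$ as a complex number of modulus 1. Then $M^T\xi=\bar b\xi+c\bar\xi$, and the integrand in Eq.~(\ref{general}) is
\[
(a\bar\xi+\bar a\xi)^r\,(b\bar\xi+\bar c\xi)^{q'+h}\,(c\bar\xi+\bar b\xi)^{p'+h}\,\xi^m.
\]
Its constant term in $\xi$ gives Eq.~(\ref{plane}).

\hd{Notes.}\\
{\bf 1.}~~The exponents in Eq.~(\ref{plane}) determine $i$ and $h$. Thus every monomial occurs once, and there is no cancellation in the formula.\\
{\bf 2.}~~For a centred ellipse we have $a=0$, and after rotations $b$ and $c$ are real. Only even $n-n'$ contributes. With $m_\pm=\frac12|m\pm m'|$, Eq.~(\ref{plane}) becomes
\begin{equation}\label{ellipse}
K_{nn'}^{mm'}=\frac\gamma{\gamma'}\,b^{m_+}c^{m_-}\!\!\sum_{2i+2h=n-n'}\!\!g_{ih}\,(p'+h)!\,(q'+h)!\sum_{v+w=k}\frac{b^{2v}c^{2w}}{v!\,(v+m_+)!\,w!\,(w+m_-)!},
\end{equation}
where $k=h+\frac12(n'-m_+-m_-)$. For $k\geq0$ the inner sum equals
\[
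\frac{(b^2-c^2)^k}{(k+m_+)!\,(k+m_-)!}\,P_k^{(m_-,m_+)}\Bigl(\frac{b^2+c^2}{b^2-c^2}\Bigr),
\]
so that $K$ is a single sum of Jacobi polynomials.

\section{Scaled-and-shifted ball polynomials}\label{sec3}

Now let $\Phi(y)=a\bfe+by$ with $|\bfe|=1$ and $a,b$ real. As in \cite{J10}, we introduce $A$ and $B$ by
\begin{equation}\label{AB}
a^2=A^2(1-B^2),\qquad b^2=B^2(1-A^2).
\end{equation}
Thus $1-2A^2$ and $2B^2-1$ are the numbers $b^2-a^2\pm[(1-(a+b)^2)(1-(a-b)^2)]^{1/2}$. The angular dependence is carried by the Gaunt coefficients
\[
G_L^{YY'}=\sum_{\deg Y''=L}Y''(\bfe)\int\overline{Y''}\,Y\,\overline{Y'}\,d\sigma,
\]
as is usual in translation theorems (see, e.g., \cite{PW}). They vanish unless $|l-l'|\leq L\leq l+l'$.

\hd{Theorem 3.1.}Let $\delta=d/2+\alpha'-\alpha$. Then
\begin{equation}\label{gaunt}
K_{nn'}^{YY'}=\frac\gamma{\gamma'}\sum_{L+2j=n-n'}G_L^{YY'}\,k^L_{nn'},\qquad
k^L_{nn'}=\sum_{r=0}^j(-1)^r\binom\delta r\,w_r\,T^L_{n,n'+2r}.
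\end{equation}
Here, with $\nu=n'+\alpha$ and with $\nu\Gamma(\nu)$ read as $\Gamma(\nu+1)$,
\[
w_r=C\,\frac{(\nu+2r)\,\Gamma(\nu+r)}{\Gamma(\nu+\delta+r+1)},\qquad C=\frac{(n'+\lambda')\,\Gamma(\lambda')\,\Gamma(d/2)}{\Gamma(\lambda)},
\]
and, for $n-n''=L+2J$ with $J=0,1,\dots$,
\begin{multline}\label{T}
T^L_{nn''}=\frac{J!\;\Gamma(n+\lambda-J)}{\Gamma(J+L+d/2)\,\Gamma(J+n''+\alpha+1)}\;a^L\,b^{n''}\\
\times P_J^{(L+d/2-1,\,n''+\alpha)}(1-2A^2)\;P_J^{(L+d/2-1,\,n''+\alpha)}(2B^2-1).
\end{multline}

\hd{Proof.}We put $M=bI$ in Eq.~(\ref{general}) and expand $(2a\bfe\cdot\xi)^r$ by Eq.~(\ref{mono}). This gives the first formula in Eq.~(\ref{gaunt}), with
\begin{equation}\label{kseries}
k^L_{nn'}=C\sum_{i+h+k=j}\frac{(-1)^i\,\Gamma(n+\lambda-i)\,a^{L+2k}\,b^{n'+2h}}{i!\,h!\,k!\,\Gamma(L+d/2+k)\,\Gamma(n'+\lambda'+1+h)}.
\end{equation}
Eliminating $i$, we find
\begin{equation}\label{kF4}
k^L_{nn'}=\frac{(-1)^j\,C\,\Gamma(n+\lambda-j)\,a^Lb^{n'}}{j!\,\Gamma(L+d/2)\,\Gamma(n'+\lambda'+1)}\,F_4\bigl(-j,\,n+\lambda-j;\,L+\tfrac d2,\,n'+\lambda'+1;\,a^2,b^2\bigr),
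\end{equation}
where
\[
F_4(\beta_1,\beta_2;\gamma_1,\gamma_2;s,t)=\sum_{k,h}\frac{(\beta_1)_{k+h}(\beta_2)_{k+h}}{(\gamma_1)_k(\gamma_2)_h\,k!\,h!}\,s^kt^h
\]
is Appell's function. For the parameters in Eq.~(\ref{kF4}) we have $\gamma_1+\gamma_2-\beta_1-\beta_2-1=\delta$. The expansion of Burchnall and Chaundy \cite{BC}, \cite[Sec.~16.16]{NIST} states that
\begin{multline}\label{BC}
F_4(\beta_1,\beta_2;\gamma_1,\gamma_2;x(1-y),y(1-x))=\sum_r\frac{(\beta_1)_r(\beta_2)_r(-\delta)_r}{(\gamma_1)_r(\gamma_2)_r\,r!}\,x^ry^r\\
\times{}_2F_1(\beta_1+r,\beta_2+r;\gamma_1+r;x)\;{}_2F_1(\beta_1+r,\beta_2+r;\gamma_2+r;y).
\end{multline}
For $\delta=0$ only the first term remains. This is Bailey's factorization, which also underlies Eq.~(\ref{janssen}).

Consider the sum in Eq.~(\ref{kseries}) with $\lambda'$ replaced by $\alpha$, so that $\delta=0$, and with $n'',J$ in place of $n',j$. We take $x=A^2$, $y=B^2$ in Eq.~(\ref{BC}) and use
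\[
\frac{(u+1)_J}{J!}\,{}_2F_1(-J,J+u+v+1;u+1;x)=P_J^{(u,v)}(1-2x)=(-1)^JP_J^{(v,u)}(2x-1).
\]
This identifies the sum with the right-hand side of Eq.~(\ref{T}):
\[
T^L_{nn''}=\sum_{i+h+k=J}\frac{(-1)^i\,\Gamma(n+\lambda-i)\,a^{L+2k}\,b^{n''+2h}}{i!\,h!\,k!\,\Gamma(L+d/2+k)\,\Gamma(n''+\alpha+1+h)}.
\]
Comparing coefficients of $a^{L+2k}b^{n'+2h}$ now reduces the second formula in Eq.~(\ref{gaunt}) to
\[
\sum_{r=0}^h\frac{(-\delta)_r\,(\nu+2r)\,\Gamma(\nu+r)}{r!\,(h-r)!\,\Gamma(\nu+\delta+r+1)\,\Gamma(\nu+h+r+1)}=\frac1{h!\,\Gamma(\nu+\delta+h+1)}.
\]
This is the well-poised summation \cite[Sec.~4.4]{Ba}
\[
{}_4F_3\bigl(\nu,1+\tfrac\nu2,-\delta,-h;\ \tfrac\nu2,1+\nu+\delta,1+\nu+h;\,-1\bigr)=\frac{(1+\nu)_h}{(1+\nu+\delta)_h},
\]
the case $\nu=0$ following by continuity. The theorem is proved.

\medskip
Some special cases deserve mention.\\
---~~$d=2$, $\alpha'=\alpha$, $\bfe=1$. Here $\delta=1$ and $w_0=w_1=1$, while $G_L^{mm'}$ is 1 for $L=|m-m'|$ and 0 otherwise. Setting $T^L_{nn''}=0$ for $n-n''<L$, we get
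\[
K_{nn'}^{mm'}=\frac\gamma{\gamma'}\,\bigl(T^{|m-m'|}_{nn'}-T^{|m-m'|}_{n,n'+2}\bigr).
\]
For $\alpha=0$ this is Eq.~(\ref{janssen}). The two-term form therefore persists for all weights on the disk.\\
---~~$d$ even, $\alpha'=\alpha$. Each $k^L_{nn'}$ consists of at most $d/2+1$ products, whatever the degrees.\\
---~~$\alpha'=\alpha-d/2>-1$. Each $k^L_{nn'}$ is a single product, in every dimension.

\section{The number of products}\label{sec4}

The \emph{rank} of a function $f(X_1,X_2)$ is the least number of products $f_1(X_1)f_2(X_2)$ of which it is a sum. Rank $\leq r$ means that all $(r+1)\times(r+1)$ matrices of values of $f$ on product grids are singular. This property is therefore preserved under pointwise limits.

Let $D=\{(s,t):s,t>0,\ \sqrt s+\sqrt t<1\}$. We call a family of polynomials in $(s,t)$ \emph{separable} if its members have uniformly bounded rank in some system of smooth coordinates $(X_1,X_2)$ that maps an open subset of $D$ onto a rectangle. Bailey's coordinates $(x,y)$, given by $s=x(1-y)$, $t=y(1-x)$, map $D$ onto the triangle $x,y>0$, $x+y<1$. Functions $F_4$ that separate into one product are discussed in \cite{Vi}; here we allow any bounded number.

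\hd{Theorem 4.1.}Fix $d$, $\alpha$ and $\alpha'$. Regard $k^L_{nn'}/(a^Lb^{n'})$ as a polynomial in $(s,t)=(a^2,b^2)$, and let $n-n'=L+2j$.
\begin{itemize}
\item[(i)] In Bailey's coordinates its rank is the number of $r\in\{0,\dots,j\}$ with $\binom\delta r\neq0$, which is the number of terms in the second sum in Eq.~(\ref{gaunt}).
\item[(ii)] The family of all these polynomials is separable if and only if $\delta$ is a non-negative integer. For $\alpha'=\alpha$ this means that $d$ is even.
\item[(iii)] For $d=2$, the family of polynomials $K_{nn'}^{mm'}/(b^{m_+}c^{m_-})$ in $(s,t)=(b^2,c^2)$ given by Eq.~(\ref{ellipse}) is never separable.
\end{itemize}

\hd{Proof.}(i)~~We apply Eq.~(\ref{BC}) to Eq.~(\ref{kF4}). The $r$-th term is non-zero exactly when $r\leq j$ and $\binom\delta r\neq0$. Its two factors vanish to the exact order $r$ at $x=0$ and $y=0$. Hence the factors in $x$ are linearly independent, and so are those in $y$. The rank thus equals the number of terms. Since the factors are polynomials, this holds on every rectangle.

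(ii)~~The ``if'' part follows from (i). For the converse we need two observations.

First, let $f$ be smooth, and let its powers $f^j$ have uniformly bounded rank. Then $\partial_1\partial_2\log|f|=0$ wherever $f\neq0$. Indeed, at such a point, taken as the origin,
\[
\left(\frac{f(X_1/\sqrt j,X_2/\sqrt j)\,f(0,0)}{f(X_1/\sqrt j,0)\,f(0,X_2/\sqrt j)}\right)^{j}\to\exp\bigl(X_1X_2\,\partial_1\partial_2\log|f|(0,0)\bigr)
\]
as $j\to\infty$. The left-hand sides have bounded rank, whereas $e^{cX_1X_2}$ has infinite rank for $c\neq0$.

Second, for $0<\theta<1$ let
\[
f_\theta=1-\frac s\theta-\frac t{1-\theta}=\frac{(\theta-x)(1-\theta-y)}{\theta(1-\theta)}.
\]
Suppose that all $f_\theta^j$ have uniformly bounded rank in $(X_1,X_2)$. By the first observation, at each point the rational function
\[
\theta\mapsto\partial_1\partial_2\bigl(\log|\theta-x|+\log|1-\theta-y|\bigr)
\]
vanishes identically. Its double poles at the distinct points $\theta=x$ and $\theta=1-y$ give $\partial_1x\,\partial_2x=\partial_1y\,\partial_2y=0$. The Jacobian does not vanish. So on a smaller rectangle, after possibly exchanging $X_1$ and $X_2$, we have $x=x(X_1)$ and $y=y(X_2)$. On this rectangle, ranks in $(X_1,X_2)$ are ranks in Bailey's coordinates.

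Now fix $j$ and let $L,n'\to\infty$ with $L/(L+n')\to\theta$. The function $F_4$ in Eq.~(\ref{kF4}) tends, term by term, to $f_\theta^j$. If the family is separable, it therefore has bounded rank in Bailey's coordinates. By (i), $\delta$ is a non-negative integer.

(iii)~~In Eq.~(\ref{ellipse}) take $m'=n'=m_++m_-$, $m=m_+-m_-$ and $n=n'+2j$. Up to a non-zero constant we obtain
\[
\sum_{h}\frac{(-j)_h\,(n'+j+\lambda)_h\,(n'+1)_h}{(n'+\lambda'+1)_h}\sum_{v+w=h}\frac{s^vt^w}{v!\,w!\,(m_++1)_v\,(m_-+1)_w}.
\]
This tends to $f_\theta^j$ when $n'\to\infty$ with $m_+/n'\to\theta$. A separable family would thus have bounded rank in Bailey's coordinates.

Next take $m'=0$, $m$ even and $n=n'=m+2k$. Then only $i=h=0$ occurs in Eq.~(\ref{ellipse}), and suitable constant multiples of the polynomials tend to $(s+t)^k$ as $m\to\infty$. But $s+t=x+y-2xy$, and
\[
\partial_x\partial_y\log(x+y-2xy)=-(x+y-2xy)^{-2}\neq0.
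\]
This contradicts the first observation.

\hd{Note.}The limit in (ii) can be taken through even $n'$, and (i) covers these $n'$. For even $n'$, $Y'=1$ and $Y$ zonal of degree $L$, the coefficient $K_{nn'}^{YY'}$ is a non-zero multiple of $k^L_{nn'}$. The obstruction in odd dimensions therefore concerns the matrix entries themselves, and is not caused by splitting off the Gaunt coefficients.

\section{Condition numbers}\label{sec5}

In this section $\alpha'=\alpha$ and $M$ is invertible. Let $K_N(\Phi)$ be the matrix of the coefficients in Eq.~(\ref{defK}) with $n,n'\leq N$, after the Zernike polynomials have been normalized in $L^2(\mu_\alpha)$. Its spectral norm is
\[
s_N(\Phi)=\max_{0\neq P,\ \deg P\leq N}\frac{\|P\circ\Phi\|_{L^2(\mu_\alpha)}}{\|P\|_{L^2(\mu_\alpha)}}.
\]
Let $E=\Phi(\dB)$, and let $\mu^\Phi$ be the image of $\mu_\alpha$ under $\Phi$. For $\alpha=0$ this is normalized volume on $E$. The Gram matrix of the normalized Zernike polynomials in $L^2(\mu^\Phi)$ is $K_NK_N^*$. Following \cite{J10}, the condition number is the square root of the ratio of its extreme eigenvalues. Since $K_N(\Phi)^{-1}=K_N(\Phi^{-1})$,
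\[
{\rm cond}_N=s_N(\Phi)\,s_N(\Phi^{-1}).
\]

\hd{Theorem 5.1.}Let $x_*$ be a point of $E$ farthest from the origin, and let $R=|x_*|$.

(a)~~Suppose that $R>1$ and $\alpha>-1$. Put $S=\sqrt{R^2-1}$, $\rho=R+S$ and $\tau=|M^Tx_*|$, and let $\kappa_1,\dots,\kappa_{d-1}\geq1/R$ be the principal curvatures of $\partial E$ at $x_*$. Then, as $N\to\infty$,
\begin{equation}\label{asym}
s_N(\Phi)^2\sim\frac{\eps\,\Lambda\,\Gamma(\alpha+1)}{4\pi\,|\det M|}\Bigl(\frac R{\tau S}\Bigr)^{\alpha}\,\frac{\rho^{2N+2\alpha+d}}{N^{\alpha+1}},
\end{equation}
where
\[
\Lambda=\prod_{i=1}^{d-1}\bigl(\sqrt{R\kappa_i}-\sqrt{R\kappa_i-1}\,\bigr),\qquad
\eps=\begin{cases}1/(1-\rho^{-2}),&\bfa\neq0,\\ 2/(1-\rho^{-4}),&\bfa=0.\end{cases}
\]

(b)~~Suppose that $R\leq1$ and $\alpha\geq0$. Then
\[
s_N(\Phi)^2\to\frac1{|\det M|}\,\sup_{|y|<1}\Bigl(\frac{1-|y|^2}{1-|\Phi(y)|^2}\Bigr)^\alpha<\infty.
\]

\noindent The farthest point need not be unique, and the contact of $E$ with the sphere of radius $R$ may be degenerate.

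\hd{Proof.}(b)~~By convexity, $1-|\Phi(y)|\geq(1-|\bfa|)(1-|y|)$, where $|\bfa|<1$. So $\mu^\Phi$ has a bounded density with respect to $\mu_\alpha$, whose essential supremum is the stated limit. The claim follows because polynomials are dense in $L^2(\mu_\alpha)$.

(a)~~\emph{Step 1: the farthest points.} Write $x_*=\Phi(e)$ with $|e|=1$. The outer normal $M^{-T}e$ of $E$ at $x_*$ is a positive multiple of $x_*$, so $M^Tx_*=\tau e$. With $Q=\tau I-M^TM$ we get $Qe=M^T\bfa$ and
\[
|\Phi(y)|^2=R^2-(y-e)\cdot Q(y-e),\qquad|y|=1.
\]
Hence $Q$ is positive semidefinite. If $\Phi(e')$ is another farthest point, then $v=e'-e$ satisfies $Qv=0$, and so $M^T\Phi(e')=\tau e'$. Moreover, $Mv$ is an eigenvector of $MM^T$ perpendicular to $\bfa$. Reflection in $(Mv)^\perp$ therefore preserves $E$ and exchanges the two points. Thus $\tau$ and the $\kappa_i$ do not depend on the choice of $x_*$. If $\Phi(e')=-\Phi(e)$, then $e'=-e$, and so $\bfa=0$.

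Let $F$ be the set of directions of the farthest points, and write $R=\cosh u_0$, so that $\rho=e^{u_0}$. Choose a small compact neighbourhood $\Omega$ of $F$ on the unit sphere, with $\Omega=-\Omega$ if $\bfa=0$ and $\Omega\cap(-\Omega)=\emptyset$ otherwise. For $\omega$ in a neighbourhood of $\Omega$, the ray in direction $\omega$ leaves $E$ transversally at radius $\cosh U(\omega)$, with $U$ smooth. In principal normal coordinates $\vartheta$ at any point of $F$ this radius is $R-\frac12R\sum h_i\vartheta_i^2+O(|\vartheta|^3)$, where $h_i=R\kappa_i-1$. Therefore
\begin{equation}\label{hess}
2(u_0-U)=\frac RS\sum_ih_i\vartheta_i^2+O(|\vartheta|^3).
\end{equation}

\emph{Step 2: restriction to a boundary layer.} Let ${\cal K}_N(x,y)$ be the reproducing kernel of the polynomials of degree $\leq N$ in $L^2(\mu_\alpha)$. Then $s_N^2$ is the norm of the integral operator with kernel ${\cal K}_N$ on $L^2(\mu^\Phi)$. Put
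\begin{gather*}
\Omega_N=\{\omega\in\Omega:U(\omega)\geq u_0-N^{-1/2}\},\\
D_N=\{\omega\cosh u:\omega\in\Omega_N,\ 0\leq U(\omega)-u\leq N^{-1/2}\}.
\end{gather*}
For large $N$ we have $D_N\subset E$, and $|x|\leq\cosh(u_0-N^{-1/2})$ on $E\setminus D_N$. If $\|P\|_{L^2(\mu_\alpha)}=1$, then $|P(x)|^2\leq{\cal K}_N(x,x)$. By Lemma~A.1(i), restricting $\mu^\Phi$ to $D_N$ thus changes $s_N^2$ by at most $N^{O(1)}\rho^{2N}e^{-2\sqrt N}$, which is negligible.

The restricted operator is unitarily equivalent to the one with kernel $e^{-N(u+v)}{\cal K}_N(\omega\cosh u,\omega'\cosh v)$ on $L^2(D_N,e^{2Nu}d\mu^\Phi)$. The gradient of $|\Phi^{-1}(x)|^2$ at $x_*$ is $2x_*/\tau$. Hence, uniformly on $D_N$,
\[
d\mu^\Phi=(1+o(1))\,\frac{c_\alpha R^{d-1}S}{|\det M|}\Bigl(\frac{2RS}\tau\,(U(\omega)-u)\Bigr)^\alpha du\,d\omega,
\]
where $d\omega$ is unnormalized surface measure. Integrating over $u$, we see that the angular marginal of $e^{2Nu}d\mu^\Phi$ on $\Omega_N$ is $(1+o(1))\,B_NW_N(\omega)\,d\omega$, where
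\[
W_N=1_\Omega\,e^{-2N(u_0-U)},\qquad
B_N=\frac{c_\alpha R^{d-1}S}{|\det M|}\Bigl(\frac{2RS}\tau\Bigr)^\alpha\frac{\Gamma(\alpha+1)\,\rho^{2N}}{(2N)^{\alpha+1}}.
\]

\emph{Step 3: reduction to the sphere.} Let $\theta$ be the angle between $\omega$ and $\omega'$, and put
\[
\eta=\sqrt{\frac S{NR}},\qquad g_N(\theta)=\frac{e^{-\theta^2/(4\eta^2)}}{(4\pi\eta^2)^{(d-1)/2}},\qquad
A_0=\frac{\rho^{2\lambda}}{2\pi c_\alpha R^{d-1}S^{2\alpha+1}},
\]
and $c_\pm=1/(1\mp\rho^{-2})$. By Lemma~A.1(ii), our kernel equals
\begin{equation}\label{kernel}
A_0\bigl(c_+\,g_N(\theta)+(-1)^Nc_-\,g_N(\pi-\theta)\bigr)+o(1)\,\bigl(1+g_N(\theta)+g_N(\pi-\theta)\bigr)
\end{equation}
uniformly on $D_N\times D_N$. Since $\int g_N(\theta)\,d\omega\leq1$, Schur's test shows that the error term gives an operator of norm $o(B_N)$. The main term depends on the directions only, so its norm can be computed with the angular marginal. Also $W_N\leq e^{-2\sqrt N}$ outside $\Omega_N$. Consequently
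\begin{equation}\label{reduce}
s_N^2=A_0B_N\,\Bigl(\bigl\|c_+H_N+(-1)^Nc_-H_N^-\bigr\|+o(1)\Bigr).
\end{equation}
Here $H_N$ and $H_N^-$ act on $L^2(d\omega)$, and their kernels are $(W_N(\omega)W_N(\omega'))^{1/2}$ times $g_N(\theta)$ and $g_N(\pi-\theta)$, respectively.

\emph{Step 4: conclusion.} By Lemma~B.1, $\|H_N\|\to\Lambda$. If $\bfa\neq0$, then $\pi-\theta$ is bounded below on $\Omega\times\Omega$, so $\|H_N^-\|\to0$. The norm in Eq.~(\ref{reduce}) then tends to $c_+\Lambda$.

If $\bfa=0$, then $H_N^-=H_N{\cal J}={\cal J}H_N$, where $({\cal J}f)(\omega)=f(-\omega)$. The norm is then at most $(c_++c_-)\|H_N\|$. With $f_N$ as in Lemma~B.1, the test functions $f_N+(-1)^N{\cal J}f_N$ show that it tends to $(c_++c_-)\Lambda$.

In both cases the limit is $\eps\Lambda$. Inserting the values of $A_0$ and $B_N$ gives Eq.~(\ref{asym}).

\hd{Notes.}\\
{\bf 1.}~~Applied to $\Phi$ and $\Phi^{-1}$, the theorem gives the asymptotics of ${\rm cond}_N$ for every ellipsoid when $\alpha\geq0$. For $-1<\alpha<0$ it does so when neither of $E$ and $\dB$ contains the other. In the remaining nested case with $\alpha<0$ we obtain the exponentially varying factor of ${\rm cond}_N$, but we have not determined the other factor.\\
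{\bf 2.}~~Suppose that $R>1$, that $x_*$ is unique and that all $h_i>0$. All errors in the proof are small in operator norm, so Eq.~(\ref{reduce}) has an analogue for the $k$-th largest singular value, with $k$ fixed. By Eq.~(\ref{hess}) and dominated convergence, the rescaled $H_N$ converges in Hilbert--Schmidt norm to the operator $H$ of Appendix~B. By Mehler's formula, $H$ has the eigenvalues $\prod_i(\sqrt{h_i+1}-\sqrt{h_i})^{2k_i+1}$, $k_i=0,1,\dots$. Hence the ratio of the $k$-th largest singular value of $K_N$ to $s_N$ tends to the $k$-th largest of the numbers $\prod_i(\sqrt{h_i+1}-\sqrt{h_i})^{k_i}$.

\section{Examples}\label{sec6}

We illustrate the results with $\alpha=\alpha'=0$.

\subsection{Example for Section~\ref{sec2}}

For $n=3$ and $m=n'=m'=1$ we have $g_{00}=6$, $g_{01}=2$ and $g_{10}=-2$. By Eq.~(\ref{plane}), the coefficient of $Z_1^1(z)$ in $Z_3^1(a+bz+c\bar z)$ is
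\[
K_{31}^{11}=6|a|^2b+3a^2\bar c+2b|b|^2+4b|c|^2-2b.
\]
For $c=0$ and real $a,b$ this agrees with the value in \cite[Sec.~7.1.2]{J10}.

\subsection{Example for Section~\ref{sec3}}

Let $d=3$, $n=2$, $n'=0$ and $Y=Y'=1$. Then $\delta=\frac32$, $w_0=1$, $w_1=\frac45$, and
\[
T^0_{20}=(\tfrac32-\tfrac52A^2)(\tfrac52B^2-1)=\tfrac52a^2+\tfrac{15}4b^2-\tfrac32,\qquad T^0_{22}=\tfrac{15}8b^2.
\]
Thus $K=T^0_{20}-\frac65T^0_{22}=\frac12(5a^2+3b^2-3)$. This is indeed the mean of $Z^0_{2,1}(x)=\frac12(5|x|^2-3)$ over a ball of radius $b$ with centre $a\bfe$.

\subsection{Examples for Section~\ref{sec5}}

Let $\Phi(y)=a\bfe+by$ with $a\geq0$, $0<b<1$ and $a+b\leq1$. Then $s_N(\Phi)^2\to b^{-d}$. For $\Phi^{-1}$ we have $R=(1+a)/b$ and $\kappa_i=b$, and the determinant is $b^{-d}$. Therefore
\[
{\rm cond}_N^2\sim\frac\eps{4\pi N}\,\bigl(\sqrt{1+a}-\sqrt a\,\bigr)^{d-1}\rho^{2N+d},
\]
with $\rho$ as in Eq.~(\ref{disk}). This proves Eq.~(\ref{disk}) and covers pure scaling as well.

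For a disk of radius $\frac12$, the condition number is asymptotic to $C_0\,\rho^{N+1}/\sqrt N$. Here $\rho=2+\sqrt3$ and $C_0\approx0.400$ when the disk is centred, while $\rho=3+2\sqrt2$ and $C_0\approx0.206$ when it touches the rim. For $d=2$ and $a>0$, Note~2 of Section~\ref{sec5} shows that the smallest singular values of $K_N(\Phi)$ approach a geometric progression with ratio $\sqrt{1+a}+\sqrt a$.

\appendix
\section{The reproducing kernel outside the ball}

We use the notation of the proof of Theorem~5.1.

\hd{Lemma A.1.}(i)~~For $0\leq u\leq u_0$ and $|x|\leq\cosh u$ we have ${\cal K}_N(x,x)\leq N^{O(1)}e^{2Nu}$, uniformly as $N\to\infty$.

(ii)~~Uniformly for $u,v\in[u_0-2N^{-1/2},u_0]$ and all unit vectors $\omega,\omega'$, the quantity $e^{-N(u+v)}{\cal K}_N(\omega\cosh u,\omega'\cosh v)$ is given by Eq.~(\ref{kernel}).

\hd{Proof.}Write ${\cal K}_N=\sum_{n\leq N}{\cal P}_n$, where ${\cal P}_n$ is the kernel of the orthogonal polynomials of degree $n$. Let $m_\alpha$ be the probability measure on $[-1,1]$ proportional to $(1-\zeta^2)^{\alpha-1/2}d\zeta$. For $\alpha>-\frac12$, Xu's formula \cite{Xu99}, \cite[Sec.~5.2]{DX} reads
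\[
{\cal P}_n(x,y)=\frac{n+\lambda}\lambda\int C_n^\lambda(s+t\zeta)\,dm_\alpha(\zeta),\qquad s=x\cdot y,\quad t^2=(1-|x|^2)(1-|y|^2).
\]
The even moments of $m_\alpha$ are $(\frac12)_k/(\alpha+1)_k$. It follows that $\int f\,dm_\alpha=\int(f+\zeta f'/(2\alpha+2))\,dm_{\alpha+1}$ for polynomials $f$, and so
\begin{equation}\label{xu}
{\cal P}_n(x,y)=\frac{n+\lambda}\lambda\int\Bigl[C_n^\lambda(s+t\zeta)+\frac{\lambda\,t\zeta}{\alpha+1}\,C_{n-1}^{\lambda+1}(s+t\zeta)\Bigr]dm_{\alpha+1}(\zeta).
\end{equation}
Both sides are polynomial in $x,y$ and rational in $\alpha$. Hence Eq.~(\ref{xu}) holds for all $x,y$ and all $\alpha>-1$.

The expansion $C_n^\lambda(\cosh\psi)=\sum_k(\lambda)_k(\lambda)_{n-k}\,e^{(n-2k)\psi}/(k!\,(n-k)!)$ has positive coefficients. It gives $|C_n^\lambda(z)|\leq C_n^\lambda(1)e^{n\psi}$ for real $z$ with $|z|\leq\cosh\psi$, $\psi\geq0$. It also gives
\begin{equation}\label{gegas}
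C_n^\lambda(\cosh\psi)\sim\frac{n^{\lambda-1}\,e^{(n+\lambda)\psi}}{\Gamma(\lambda)\,(2\sinh\psi)^\lambda},
\end{equation}
locally uniformly in $\psi>0$. For $x=y$ with $|x|\leq\cosh u$ we have $|s+t\zeta|\leq\cosh2u$, and (i) follows.

For (ii), first let $\theta\leq\pi/2$. Now $s=\cosh u\cosh v\cos\theta$ and $t=\sinh u\sinh v$. Define $\psi\geq0$ by $\cosh\psi=\max(1,s+t)$. Then $\psi\leq u+v-c\theta^2$ for some $c>0$, and
\[
\psi=u+v-\frac{R\,\theta^2}{4S}+O(\theta^2N^{-1/2}+\theta^4).
\]
By Eq.~(\ref{xu}), $|{\cal P}_n|\leq N^{O(1)}e^{n\psi}$. After multiplication by $e^{-N(u+v)}$, the terms with $n<N-N^{1/8}$ therefore contribute $o(1)$. When $\theta>N^{-2/5}$, all terms together contribute $o(1)$, and $g_N(\theta)=o(1)$ as well.

In the remaining range we apply Laplace's method at $\zeta=1$ to Eq.~(\ref{xu}), using Eq.~(\ref{gegas}). The second term dominates. The density of $m_{\alpha+1}$ is $\Gamma(\alpha+2)(1-\zeta^2)^{\alpha+1/2}/(\sqrt\pi\,\Gamma(\alpha+\frac32))$, and ${\rm arccosh}(s+t\zeta)=\psi-t(1-\zeta)/\sinh\psi+O((1-\zeta)^2)$. We obtain, uniformly,
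\[
{\cal P}_n\sim\frac{2^{\alpha-1/2}\,\Gamma(\alpha+1)}{\sqrt\pi\,\Gamma(\lambda+1)}\;\frac{n^\lambda e^{(n+\lambda)\psi}}{(2\sinh\psi)^\lambda}\,\Bigl(\frac{\sinh\psi}{nt}\Bigr)^{\alpha+1/2}.
\]
Here $t\to S^2$, $\sinh\psi\to2RS$ and $n\psi=n(u+v)-\theta^2/(4\eta^2)+o(1)$. Thus
\[
e^{-N(u+v)}\,{\cal P}_n\sim A_0\,\rho^{-2(N-n)}\,g_N(\theta),
\]
and summation over $n$ gives $A_0c_+g_N(\theta)$. For $\theta>\pi/2$ we use ${\cal P}_n(x,-y)=(-1)^n{\cal P}_n(x,y)$, and the same summation gives $(-1)^NA_0c_-g_N(\pi-\theta)$.

\section{The norm of the operator $H_N$}

The operator $H_N$ is of the type of Kac's transfer operator, and the proof below follows the usual harmonic approximation for such operators, see \cite{He}. We give the details because the maxima of $U$ may be degenerate.

\hd{Lemma B.1.}We have $\|H_N\|\to\Lambda$. Moreover, $\langle H_Nf_N,f_N\rangle\to\Lambda$ for suitable unit vectors $f_N$ whose supports shrink to one point of $F$.

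\hd{Proof.}Let $H$ be the operator on $L^2(\dR^{d-1})$ with kernel
\[
(4\pi)^{-(d-1)/2}\exp\Bigl(-\tfrac14|z-z'|^2-\tfrac12\sum_ih_i(z_i^2+z_i'^2)\Bigr).
\]
It is a tensor product of one-dimensional operators. A factor with $h_i>0$ has the positive eigenfunction $\exp(-\frac12\sqrt{h_i^2+h_i}\,z^2)$, with eigenvalue $\sqrt{h_i+1}-\sqrt{h_i}$. By Schur's test this eigenvalue is its norm. A factor with $h_i=0$ is convolution with a probability density and has norm 1. Hence $\|H\|=\Lambda$.

Take coordinates $\vartheta=\eta z$ at a point of $F$. By Eq.~(\ref{hess}), the rescaled kernel of $H_N$ converges locally uniformly to that of $H$. Compactly supported test functions and a diagonal argument give $f_N$ with $\langle H_Nf_N,f_N\rangle\to\Lambda$.

For the upper bound fix $T>0$, and let $C_\omega$ be the cap of radius $T\eta$ about $\omega$, with area $|C|$. For a unit vector $f\geq0$ we have $|C|^{-1}\int\|1_{C_\omega}f\|^2d\omega=1$. The average $|C|^{-1}\int\langle H_N1_{C_\omega}f,1_{C_\omega}f\rangle\,d\omega$ is the quadratic form $\langle H_Nf,f\rangle$ with its kernel at $(\omega_1,\omega_2)$ multiplied by
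\[
|C_{\omega_1}\cap C_{\omega_2}|/|C|\geq1-(d-1)\,\theta/(T\eta).
\]
Since $\int\theta\,g_N(\theta)\,d\omega=O(\eta)$, Schur's test yields
\begin{equation}\label{local}
\|H_N\|\leq\sup_\omega\|1_{C_\omega}H_N1_{C_\omega}\|+O(1/T),
\end{equation}
uniformly in large $N$.

Consider any sequence of such caps. After passing to a subsequence, there are two cases. In the first, $W_N\to0$ uniformly on the caps, and the localized norms tend to 0. In the second, the caps contain points $\omega_N\in\Omega$ at which $N(u_0-U)$ is bounded, and $\omega_N$ converges to a point of $F$.

In the second case take normal coordinates $\eta z$ at $\omega_N$, with frames converging to a principal frame, and let $V_N(z)=2N(u_0-U)$. Then $V_N\geq0$ and $V_N(0)$ is bounded. By Eq.~(\ref{hess}), the Hessian of $V_N$ converges locally uniformly to that of $\sum h_iz_i^2$. These facts force $\nabla V_N(0)$ to be bounded. Along a further subsequence, $V_N$ thus converges locally uniformly to a non-negative polynomial of degree at most 2 with quadratic part $\sum h_iz_i^2$. Such a polynomial is at least $\sum h_i(z_i-z_i^0)^2$ for some $z^0$. So on $|z|,|z'|\leq2T$ the rescaled kernels converge uniformly to a non-negative kernel dominated by a translate of that of $H$. The localized norms therefore have upper limit at most $\Lambda$.

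Letting first $N\to\infty$ and then $T\to\infty$ in Eq.~(\ref{local}) completes the proof.

\end{document}
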